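\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{natbib}

\newcommand{\cip}{\mbox{$\perp\!\!\!\perp$}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qo}{q^{\rm opt}}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{assumption}[defn]{Assumption}
\newtheorem{example}[defn]{Example}

\title{A short proof of optimality for estimators of coarse structural
nested mean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Coarse structural nested mean models describe how the effect of a treatment
depends on when, and in whom, it is started. Infinitely many estimating
equations are available for their parameters. Under a homoscedasticity
condition, Lok (2021) identified the equations with the smallest asymptotic
variance. We give a short, self-contained proof of this theorem. Under its
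assumptions, each treatment decision can be averaged out of a square as if it
were conditionally independent of the outcomes from which the treatment effect
has been removed. This writes the asymptotic variance of every estimator in the
class as a sum of squares, and the theorem follows by completing the square.
Estimated propensity scores and estimators without an outcome regression need
no separate comparison theorems. The proof also gives the exact loss of
precision of every other estimator in the class.\\

\noindent {\bf Keywords:} Causal inference; G-estimation; Gauss--Markov
theorem; Optimal estimating equations; Structural nested models

\section{Introduction}

In an observational study, the time at which a patient starts treatment usually
depends on how the patient is doing. Comparisons between early and late
starters are therefore confounded. The structural nested mean models of
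\cite{R94} address this by subtracting a modeled treatment effect from the
outcome, and requiring that the remainder be uncorrelated with each treatment
decision given the past; \cite{VJ} review the approach. The coarse version of
these models \citep{R98,LD} is designed for treatments that continue once they
have been started.

The resulting estimating equations contain weights that the analyst is free to
choose, and the choice can have a large effect on precision. The main theorem
of \citet[Theorem~6.8]{Lok21}, see also \cite{Lok25}, gives the best weights
under homoscedasticity. It is reached in stages. A criterion derived from
\citet[Theorem~5.3]{NM} reduces optimality to an identity involving the
covariance of two different estimating functions, which is a sum over two
treatment times and two outcome times. That identity is solved for the weights.
Another theorem shows that estimating the propensity score does not change the
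variance. Two more extend the comparison to estimators without an outcome
regression, with known and with estimated propensity score. \cite{YL} describe
the same route through the criterion. Our comparison is with this route as the
two articles set it out; we have not consulted Lok's Web-Appendix.

Other efficiency results concern related models. \cite{R94} developed the
efficiency theory of ordinary structural nested mean models, including the use
of homoscedasticity to obtain a closed form. \cite{Yang} states the efficient
score for a coarse model with one final outcome, and derives its
continuous-time analogue from the nuisance tangent space. That derivation
assumes that treatment shifts the whole conditional distribution of the
outcome. As in \cite{Lok08}, the treatment residuals then form a martingale
even after the transformed outcome is added to the past. The assumptions of
\cite{Lok21} concern only two moments, and do not imply this martingale
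property.

This article starts from the observation that a variance involves only two
moments, so that the martingale property is not needed. A recursion that adds
one treatment decision at a time (Lemma~\ref{squares}) gives the variance of
every estimator in the class. Omitting the outcome regression, or estimating
the propensity score, changes only an intercept in this formula, and the
intercept enters as a square. One completion of the square then replaces the
criterion, its verification, and the three comparison theorems. We never
compute the covariance of two estimating functions.

The tools are classical. Lemma~\ref{squares} is a two-moment version of the
variance formula for martingale transforms, on which \cite{Godambe} based the
theory of optimal estimating functions for stochastic processes. The last step
is the Gauss--Markov argument of \cite{Aitken}. The theorem and the optimal
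weights are Lok's, and Lemma~\ref{means} is due to \cite{R98} and \cite{LD}.
Our contribution is the shorter argument. Appendix~A contains all of it, and
relies on no result from these articles.

\section{Setting and notation}

We observe $n$ independent, identically distributed patients at times
$0,\ldots,K+1$, without censoring. At time $m$ the covariates $L_m$, which
include the outcome $Y_m$, are recorded first. Then the treatment
$A_m=1_{\{T\leq m\}}$ is decided. Here $T$ is the starting time of treatment,
and $T=K+1$ stands for never starting. Overbars denote histories, and $P_n$
denotes the average over patients. A superscript $(m)$ marks a counterfactual
under starting treatment at time $m$, and $(\emptyset)$ a counterfactual under
never starting. All outcomes are integrable.

Let $\F_m=\sigma(\overline{L}_m,\overline{A}_{m-1})$ and
$E_m=E[\,\cdot\mid\F_m]$. A finite $\F_m$-measurable variable is called
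\emph{known at time $m$}. For $m=0,\ldots,K$, let
$p(m)=pr(A_m=1\mid\overline{L}_m,T\geq m)$ be the propensity score, and put
\begin{equation*}
e_m=1_{\{T\geq m\}}\{A_m-p(m)\},\qquad
v_m=1_{\{T\geq m\}}\,p(m)\{1-p(m)\}.
\end{equation*}
Then $e_m$ is known at all times after $m$, and
\begin{equation}\label{bernoulli}
E_m[e_m]=0,\qquad E_m[e_m^2]=v_m .
\end{equation}

\section{The treatment effect model}

\begin{assumption}\label{model} \emph{(Coarse structural nested mean model).}
For $k>m$,
\begin{equation*}
E\bigl[Y_k^{(m)}-Y_k^{(\emptyset)}\mid
\overline{L}^{(\emptyset)}_m=\overline{l}_m,\,T=m\bigr]
=\gamma_{m,k}(\overline{l}_m;\psi_*),
\end{equation*}
where $\gamma_{m,k}$ is a known function, differentiable in
$\psi\in\mathbb{R}^d$.
\end{assumption}

\begin{example}\label{ex1} (Starting antiretroviral treatment).
With $lvl_m$ the log viral load at time $m$, Theorem~6.8 of \cite{Lok21}
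takes $d=8$ and
\begin{equation*}
\gamma_{m,k}=\bigl\{\psi_1+\psi_2m+\psi_3m^2+\psi_4k+\psi_5k^2
+\psi_6(k-m)+\psi_7lvl_m\bigr\}(k-m)+\psi_8lvl_m .
\end{equation*}
\end{example}

The propensity score follows a correctly specified parametric model,
$p(m)=p_{\theta_*}(m)$. Either $\theta_*$ is known, or $\hat\theta$ solves the
partial likelihood equations $P_nU(\theta)=0$. At $\theta_*$ the score is
\begin{equation}\label{score}
U=\sum_{m=0}^K e_mz_m,\qquad z_m\text{ known at time }m.
\end{equation}
For pooled logistic regression, $z_m$ is the vector of regressors at time $m$.

\section{Confounding and consistency}

The two assumptions that connect the counterfactuals with the data are those of
\cite{Lok21}.

\begin{assumption}\label{nuc} \emph{(No unmeasured confounding).}
$A_m\cip Y_k^{(\emptyset)}\mid\F_m$ whenever $k>m$.
\end{assumption}

\begin{assumption}\label{cons} \emph{(Consistency).}
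$Y_k=Y_k^{(T)}$. On $\{T\geq k\}$, also $Y_k=Y_k^{(\emptyset)}$ and
$\overline{L}_k=\overline{L}_k^{(\emptyset)}$.
\end{assumption}

\section{Estimation: the class of estimating equations}

Subtracting the modeled effect from the outcome gives
\begin{equation*}
H_\psi(k)=Y_k-1_{\{T<k\}}\,\gamma_{T,k}(\overline{L}_T;\psi).
\end{equation*}
Write $H(k)=H_{\psi_*}(k)$ and $H=(H(1),\ldots,H(K+1))^\top$.

\begin{lemma}\label{means} \emph{(FIRST MOMENTS).}
Under Assumptions~\ref{model}, \ref{nuc} and~\ref{cons},
$E[H\mid\F_m,A_m]=E_m[H]$ on $\{T\geq m\}$.
\end{lemma}

For each $m$, fix the set of outcome times $k>m$ that are to be used; it may
contain all of them. Let $H_{\psi,m}$ and $H_m$ be the column vectors of the
$H_\psi(k)$ and the $H(k)$ for these $k$, and let $\mu_m=E_m[H_m]$.

\begin{defn}\label{class} \emph{(THE CLASS OF ESTIMATORS).}
Let the matrices $q_m$, with $d$ rows, and the vectors $g_m$ be known at time
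$m$. Both may depend on $(\psi,\theta)$. Put
\begin{equation*}
G(\psi,\theta)=\sum_{m=0}^K 1_{\{T\geq m\}}\{A_m-p_\theta(m)\}\;
q_m\,(H_{\psi,m}-g_m).
\end{equation*}
The estimator $\hat\psi$ solves $P_nG(\psi,\hat\theta)=0$ or
$P_nG(\psi,\theta_*)=0$. We call $G$ \emph{centered} if $g_m=\mu_m$ at
$(\psi_*,\theta_*)$ for all $m$.
\end{defn}

The columns of $q_m$ are the weights $\vec{q}_m^{\;k}$ of \cite{Lok21}. The
function called $G$ there has $g_m=0$. The function called $G^*$ has
$g_m=E_m[H_{\psi,m}]$, and is centered.

If the summands are integrable, conditioning on $(\F_m,A_m)$ and then on $\F_m$
gives, by Lemma~\ref{means},
\begin{equation}\label{dr}
EG(\psi_*,\theta)=\sum_{m=0}^K
E\bigl[1_{\{T\geq m\}}\{p(m)-p_\theta(m)\}\,q_m(\mu_m-g_m)\bigr].
\end{equation}
So the equations are unbiased as soon as $p_\theta(m)=p(m)$ or $g_m=\mu_m$.
This is their double robustness.

\section{The optimal estimating equations}

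\subsection{Regularity conditions}

From here on, all functions and derivatives are evaluated at
$(\psi_*,\theta_*)$. Let
\begin{equation*}
D=-E\,\frac{\partial G}{\partial\psi^\top},\qquad
B=E\,\frac{\partial G}{\partial\theta^\top},\qquad
J=-E\,\frac{\partial U}{\partial\theta^\top}.
\end{equation*}
Like \citet[Section~6.1]{Lok21}, we compare the estimators for which the usual
linearization of estimating equations is valid \citep[Chapter~5]{vdV}. For the
pair $(G,U)$ this means the following.

\begin{assumption}\label{reg} \emph{(Regularity).}
The functions $q_m$, $g_m$ and $p_\theta(m)$ are differentiable. The summands
of $G$ and $U$ and their derivatives are integrable, and so are the derivatives
of $H_\psi$. Both $G$ and $U$ have finite second moments, $D$ and $J$ are
invertible, and
\begin{equation}\label{phi}
n^{1/2}(\hat\psi-\psi_*)=n^{1/2}P_n\phi+o_P(1),\qquad
\phi=D^{-1}(G+BJ^{-1}U).
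\end{equation}
If $\theta_*$ is known, the conditions on $U$ and $J$ are dropped, and
$BJ^{-1}$ is replaced by $0$ here and below.
\end{assumption}

By (\ref{bernoulli})--(\ref{dr}), $E\phi=0$. The asymptotic variance of
$\hat\psi$ is therefore $\Sigma=E[\phi\phi^\top]$.

\subsection{Treatment decisions can be averaged out one at a time}

\begin{assumption}\label{hom} \emph{(Homoscedasticity).}
On $\{T\geq m\}$ and for $k,s>m$, the covariance
${\rm cov}[H(k),H(s)\mid\F_m,A_m]$ is finite and is the same for both values
of $A_m$.
\end{assumption}

Call a random variable \emph{affine at time $m$} if it equals $b^\top H+c$,
with $b$ and $c$ known at time $m$.

\begin{lemma}\label{squares} \emph{(SUM OF SQUARES).}
Under Assumptions~\ref{model}, \ref{nuc}, \ref{cons} and~\ref{hom}, if $W_m$ is
affine at time $m$ for each $m$, then
\begin{equation*}
E\Bigl[\Bigl(\sum_{m=0}^Ke_mW_m\Bigr)^2\Bigr]=\sum_{m=0}^KE[v_mW_m^2],
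\end{equation*}
where both sides may be infinite.
\end{lemma}

If $W_m$ were known at time $m$, this would be the usual formula for a
martingale transform. Here $W_m$ may depend on outcomes measured long after
time $m$.

\subsection{The optimal estimator, and the price of any other choice}

For the outcome times $k$ used at time $m$, let $X_m$ be the matrix with
columns
\begin{equation*}
X(k)=-\nabla_\psi H_\psi(k)
=1_{\{T<k\}}\nabla_\psi\gamma_{T,k}(\overline{L}_T;\psi_*).
\end{equation*}
On $\{T\geq m\}$ define
\begin{equation*}
\Delta_m=E[X_m\mid\F_m,A_m=1]-E[X_m\mid\F_m,A_m=0],\qquad
\Gamma_m={\rm var}[H_m\mid\F_m].
\end{equation*}
Their values where $v_m=0$ play no role, and $\Gamma_m$ may be singular.

\begin{theorem}\label{main} \emph{(OPTIMAL ESTIMATOR; Lok, 2021).}
Let Assumptions~\ref{model}, \ref{nuc}, \ref{cons} and~\ref{hom} hold. Let
$\qo_m$ be known at time $m$ and solve
\begin{equation}\label{qopt}
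\qo_m\Gamma_m=\Delta_m\qquad\text{on }\{v_m>0\},\quad m=0,\ldots,K.
\end{equation}
Let $\hat\psi^{\rm opt}$ be based on a centered $G$ with weights $\qo$, and let
$\hat\psi$ be any estimator from Definition~\ref{class}. Each may use
$\theta_*$ or $\hat\theta$. Suppose that both satisfy Assumption~\ref{reg}.
Then $\hat\psi^{\rm opt}$ has asymptotic variance $V^{-1}$, where
\begin{equation*}
V=\sum_{m=0}^KE\bigl[v_m\,\qo_m\Gamma_m(\qo_m)^\top\bigr],
\end{equation*}
and $\hat\psi$ has asymptotic variance
\begin{equation}\label{loss}
\Sigma=V^{-1}+\sum_{m=0}^KE\bigl[v_m\,r_m\Gamma_mr_m^\top\bigr]
+\sum_{m=0}^KE\bigl[v_m\,c_mc_m^\top\bigr],
\end{equation}
where
\begin{equation*}
r_m=D^{-1}q_m-V^{-1}\qo_m,\qquad
c_m=D^{-1}\bigl\{q_m(\mu_m-g_m)+BJ^{-1}z_m\bigr\}.
\end{equation*}
In particular, $\Sigma-V^{-1}$ is positive semidefinite.
\end{theorem}

The first sum in (\ref{loss}) is the price of the weights. The second is the
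price of not centering. It vanishes for every centered $G$, whether or not
$\theta_*$ is estimated.

\begin{example}\label{ex2} (Starting antiretroviral treatment, continued).
On $\{T\geq m\}$, the number of treated times among $m,\ldots,k-1$ is
$Tr=\max(k-T,0)$, and $1_{\{T<k\}}=A_{k-1}$. In Example~\ref{ex1}, therefore,
\begin{equation*}
X(k)=\bigl(Tr,\;T\,Tr,\;T^2\,Tr,\;k\,Tr,\;k^2\,Tr,\;Tr^2,\;
lvl_T\,Tr,\;lvl_T\,A_{k-1}\bigr)^\top .
\end{equation*}
If $A_m=1$, then $T=m$, $Tr=k-m$ and $A_{k-1}=1$. So column $k$ of $\Delta_m$
is this vector at $T=m$ minus
$E[X(k)\mid\overline{L}_m,\overline{A}_m=\overline{0}]$, which is
$\vec{\Delta}_m(k)$ in equation~(6) of \cite{Lok21}. Column $k$ of
(\ref{qopt}) reads
$\sum_s(\Gamma_m)_{k,s}\,\vec{q}_m^{\;{\rm opt},s}=\vec{\Delta}_m(k)$, which is
the block system in Theorem~6.8 there. That theorem is thus
Theorem~\ref{main} for this model, with both estimators based on $G^*$ and
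$\hat\theta$. Other choices of $\gamma$ give its extension, Theorem~6.9.
\end{example}

\section{Discussion}

The proof uses the structure of the problem twice. The first two moments of $H$
do not depend on the current treatment decision, which makes the variance a sum
of squares. The derivative of the estimating equations is an inner product with
$\qo$, which imposes one linear constraint on the normalized weights
$D^{-1}q_m$. Minimizing a sum of squares under a linear constraint is
generalized least squares. Neither linearity of $\gamma$ nor the logistic form
of the propensity score is needed.

In applications, $q_m$ and $g_m$ contain further estimated parameters.
Differentiating with respect to these produces only the first term of
(\ref{product}) below, which has mean zero. If the enlarged system of equations
can also be linearized, estimating them therefore leaves $\phi$ unchanged, in
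agreement with Theorem~6.10 of \cite{Lok21}.

The optimality result has the same limits as Lok's. It compares estimators
within a class, it assumes that there is no censoring, and it requires
homoscedasticity. The last condition enters only through Lemma~\ref{squares};
the double robustness in (\ref{dr}) holds without it.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{means}}

Work on $\{T\geq m\}$. For $k\leq m$, $H(k)=Y_k$ is known at time $m$. Let
$k>m$. By consistency, $H(k)-Y_k^{(\emptyset)}$ is $0$ on $\{T\geq k\}$. On
$\{T=t\}$ with $t<k$ it equals
$Y_k^{(t)}-Y_k^{(\emptyset)}-\gamma_{t,k}(\overline{L}_t;\psi_*)$, and
$\overline{L}_t=\overline{L}_t^{(\emptyset)}$. So Assumption~\ref{model} gives
\begin{equation*}
E\bigl[H(k)-Y_k^{(\emptyset)}\mid T,\overline{L}_T\bigr]=0 .
\end{equation*}
On $\{T\geq m\}$, $(\overline{L}_m,\overline{A}_m)$ is a function of
$(T,\overline{L}_T)$. Hence
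$E[H(k)\mid\F_m,A_m]=E[Y_k^{(\emptyset)}\mid\F_m,A_m]$, which does not depend
on $A_m$ by Assumption~\ref{nuc}. \hfill$\Box$

\subsection{Proof of Lemma~\ref{squares}}

Let $S_m=\sum_{j<m}e_jW_j$, so that $S_0=0$ and $S_{m+1}=S_m+e_mW_m$. Both
$S_m$ and $W_m$ are affine at time $m$. On $\{T\geq m\}$, the first two moments
of $H$ given $(\F_m,A_m)$ do not depend on $A_m$, by Lemma~\ref{means} and
Assumption~\ref{hom}; the coordinates $k\leq m$ are known at time $m$. Thus, on
this event,
\begin{equation*}
E[S_{m+1}^2\mid\F_m,A_m]
=E_m[S_m^2]+2e_mE_m[S_mW_m]+e_m^2E_m[W_m^2].
\end{equation*}
Averaging over $A_m$ with (\ref{bernoulli}) gives
\begin{equation*}
E_m[S_{m+1}^2]=E_m[S_m^2]+E_m[v_mW_m^2].
\end{equation*}
This also holds on $\{T<m\}$, where $e_m=v_m=0$. All terms are nonnegative, so
we may take expectations and iterate over $m=0,\ldots,K$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}

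For sequences of weight matrices, write
$\langle a,b\rangle=\sum_mE[v_m\,a_m\Gamma_mb_m^\top]$, so that
$V=\langle\qo,\qo\rangle$.

\medskip\noindent\emph{Step 1: the derivatives.}
Let a dot denote differentiation with respect to one coordinate of
$(\psi,\theta)$. The $m$th summand of $G$ has derivative
\begin{equation}\label{product}
e_m\{\dot q_m(H_m-g_m)-q_m\dot g_m\}\;+\;e_mq_m\dot H_m
\;-\;1_{\{T\geq m\}}\,\dot p(m)\,q_m(H_m-g_m).
\end{equation}
Apply $E_m$. The first term gives $0$, by Lemma~\ref{means} and
(\ref{bernoulli}). For a coordinate of $\theta$, only the third term remains.
It gives $-1_{\{T\geq m\}}\dot p(m)q_m(\mu_m-g_m)$, so $B=0$ if $G$ is
centered. For a coordinate of $\psi$, only the second term remains. Since $A_m$
is binary, $E_m[e_mX_m]=v_m\Delta_m$, and (\ref{qopt}) yields
\begin{equation}\label{D}
D=\sum_mE[v_m\,q_m\Delta_m^\top]=\langle q,\qo\rangle .
\end{equation}
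For $\hat\psi^{\rm opt}$ this says that $D=V$, so $V$ is finite and invertible.

\medskip\noindent\emph{Step 2: the variance.}
Put $a_m=D^{-1}q_m$. By (\ref{score}) and (\ref{phi}),
\begin{equation*}
\phi=\sum_me_m\{a_m(H_m-\mu_m)+c_m\},
\end{equation*}
with $a_m$, $\mu_m$ and $c_m$ known at time $m$. Apply Lemma~\ref{squares} to
$u^\top\phi$ for each $u\in\mathbb{R}^d$. As $H_m-\mu_m$ has mean $0$ and
variance $\Gamma_m$ given $\F_m$,
\begin{equation*}
\Sigma=\langle a,a\rangle+\sum_mE[v_m\,c_mc_m^\top],
\end{equation*}
and both terms are finite because $\Sigma$ is.

\medskip\noindent\emph{Step 3: completing the square.}
By (\ref{D}), $\langle a,\qo\rangle$ is the identity matrix. With
$r=a-V^{-1}\qo$, therefore,
\begin{equation*}
\langle r,r\rangle=\langle a,a\rangle-2V^{-1}+V^{-1}VV^{-1}
=\langle a,a\rangle-V^{-1}.
\end{equation*}
Together with Step~2, this is (\ref{loss}). For $\hat\psi^{\rm opt}$ we have
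$q=\qo$, $D=V$, $g_m=\mu_m$ and $B=0$. So $r_m=0$ and $c_m=0$, and its
asymptotic variance is $V^{-1}$. \hfill$\Box$

\end{document}
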